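# Autocorrelation Robust Tests with Predetermined Regressors: Size Control, Efficiency, and Their Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a test whose size is controlled at every sample size when the Gaussian errors have arbitrary stationary autocorrelation and the regressors are only predetermined, with arbitrary feedback. For stationary regressors it attains the local power envelope of all valid tests. For a random walk regressor, or under merely contemporaneous exogeneity, no valid invariant test has power above its level.

## 1 Introduction

Autocorrelation robust tests entered econometrics through regressions whose errors are multi-step forecast errors (Hansen and Hodrick, 1980). Such errors are serially correlated. They are uncorrelated with current and past regressors, but they feed back into future ones. The regressors are thus predetermined rather than strictly exogenous, and generalized least squares is in general inconsistent. One therefore combines least squares with a nonparametric variance estimator (Newey and West, 1987; Andrews, 1991; Kiefer and Vogelsang, 2005). The usual justification holds the error process fixed as the sample grows and gives no bound on size. Indeed, Preinerstorfer and Pötscher (2016) showed that the size is often one. Pötscher and Preinerstorfer (2018), henceforth PP, then proved that for generic nonrandom designs some finite critical value controls the size over all stationary Gaussian errors.

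The theory of PP extends to random regressors by conditioning if these are independent of the errors. Under feedback, conditioning destroys the assumed error distribution, and PP leave this case open. In the simulations with dependent regressors and errors in their Appendix K, a nominal 5% test based on their critical values rejects a true hypothesis up to 33% of the time.

Can size be controlled in the model for which these tests were invented, and how much power does that cost? We allow every stationary Gaussian error process and every predetermined regressor process, and obtain the following answers.

1. There is an explicit test of affine restrictions on the slopes that has level $\alpha$ at every sample size. The regressors need not be stationary or Gaussian, and the feedback may be nonlinear.

2. For stationary Gaussian regressors and errors with a Hölder continuous spectral density, size control has no asymptotic cost. The test reaches the efficiency bound of Hayashi and Sims (1983) and Hansen (1985), and no valid test does better. In particular, it is locally at least as powerful as the Newey–West test with its usual critical value.

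3. For an autoregressive regressor with root $\rho$, the same test gives confidence sets of the parametric order $\sqrt{(1-\rho)/n}$, up to logarithms, once $n(1-\rho)$ exceeds a power of $\log n$. If $n(1-\rho)$ is bounded, the power of every valid invariant test stays away from one, however false the hypothesis. If $\rho=1$, it never exceeds $\alpha$.

4. If regressors and errors are only contemporaneously uncorrelated, the power of a valid invariant test never exceeds $\alpha$.

The main difficulty is that the variance of the test statistic depends on a spectral measure that cannot be estimated, evaluated at weights that may have been chosen in reaction to the errors. We use the fact that the moment conditions remain martingales, with the same variation, when the errors are shifted forward in time. The shifted moments then estimate that variation with an explicit error bound, whatever the spectrum and the feedback (Lemma 4.3).

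The closest finite-sample results allow feedback with serially independent innovations (Campbell and Dufour, 1995; Dufour and Kiviet, 1998), or parametric autocorrelation with fixed regressors (Dufour, 1990). Uniform asymptotic results for local projections assume a vector autoregression of fixed order (Montiel Olea and Plagborg-Møller, 2021; Guo, Wang and Xu, 2026). Mikusheva and Sølvsten (2025) treat many predetermined regressors with serially uncorrelated errors. We know of no earlier nontrivial test that is valid, even in the uniform asymptotic sense, under both unrestricted autocorrelation and feedback.

Several ingredients are borrowed. The two-stage treatment of nuisance parameters follows Dufour (1990) and Berger and Boos (1994). Long differences were used as instruments by Breitung and Demetrescu (2015). Our variance estimator is related to those of Eicker (1967) and Robinson (1998), and to the shift test of Harris (2020) for independent series. Completing the variation of a martingale is a device from Dvoretzky (1972) and Bolthausen (1982).

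Our results settle what is possible, but they do not provide a procedure for samples of ordinary size, since the constants in the test are very conservative. Like PP, we do not allow conditional heteroskedasticity.

Section 2 describes the model and Section 3 states the results. Section 4 contains the general tools. Proofs are in Appendices A and B.

## 2 Framework

We observe $(x_t,y_t)$, $t=1,\dots,n$, where $n\ge4$ and
$$y_t=\mu+x_t'\beta+u_t,\qquad \mu\in\mathbb R,\quad \beta\in\mathbb R^k. \tag{1}$$

**Definition 2.1.** Let $\mathfrak P_n$ be the set of laws of $(x_t,u_t)_{t\le n}$ that can be realized, together with $\sigma$-fields $\mathcal G_1\subseteq\dots\subseteq\mathcal G_{n+1}$ and finite-dimensional shocks $e_1,\dots,e_n$, such that:

(a) $e_i$ is standard normal, independent of $\mathcal G_i$, and $\mathcal G_{i+1}$-measurable;

(b) $x_t$ is $\mathcal G_t$-measurable;

(c) $u_t=\sum_{i=t}^n b_{t,i}'e_i$ with nonrandom $b_{t,i}$, and $\operatorname{Cov}(u_t,u_s)$ depends only on $t-s$.

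In words, the error consists of shocks that arrive after the regressor has been determined. The covariance matrix of the errors is an arbitrary nonnegative definite Toeplitz matrix.

**Example 2.1.** *(The model of PP.)* Let $u$ be centered, stationary and Gaussian, and let the regressors be nonrandom or independent of $u$. Take for $e_i$ an orthonormal basis of $\operatorname{span}(u_i,\dots,u_n)\ominus\operatorname{span}(u_{i+1},\dots,u_n)$ in $L^2$, and put $\mathcal G_i=\sigma(x_1,\dots,x_n,e_1,\dots,e_{i-1})$.

**Example 2.2.** *(Past and present exogeneity.)* Let $x$ and $u$ be jointly Gaussian, with $u$ centered and stationary, and let $\operatorname{Cov}(u_t,x_s)=0$ for $s\le t$. Use the same $e_i$ and $\mathcal G_i=\sigma(x_1,\dots,x_i,e_1,\dots,e_{i-1})$. After time is reversed, this covers all designs simulated in Appendix K of PP.

**Example 2.3.** *(Forecast errors of unknown horizon.)* Let $u_t=\sum_{j\ge0}b_j'e_{t+j}$ with $\sum\|b_j\|^2<\infty$, where each $e_i$ is a standard normal vector independent of all earlier information. Let $x_t$ be any function of the information available before $e_t$ arrives; lagged dependent variables are allowed. The contributions of $e_n,e_{n+1},\dots$ can be merged into one finite-dimensional shock.

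We test $H_0:R\beta=r$, where $R$ is $q\times k$ of rank $q$. Fix $\alpha\in(0,1)$. A test is *valid* if its rejection probability is at most $\alpha$ for all $\mu$, all $\beta$ satisfying $H_0$, and all laws in $\mathfrak P_n$. It is *invariant* if adding a constant to all $y_t$ leaves it unchanged. All commonly used tests of slopes are invariant, and so is ours.

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\iota$ for the imaginary unit. Symmetric matrices are ordered by nonnegative definiteness. Spectral densities are normalized so that white noise of unit variance has density one. For vectors $w_t$ indexed by an interval $\mathsf T$ of integers, the maximal periodogram is
$$\operatorname{Per}_{\mathsf T}(w)=|\mathsf T|^{-1}\max_\omega\Big\|\sum_{t\in\mathsf T}w_te^{\iota t\omega}\Big\|^2 .$$

## 3 Tests of affine restrictions with predetermined regressors

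### 3.1 Results on size control

Put
$$\ell=\lceil\log_2n\rceil,\quad m=\lfloor\sqrt n\rfloor,\quad d=k\ell,\quad \delta=\frac{\alpha}{4\ell^2},\quad \varepsilon=e^{-\sqrt\ell}\le\tfrac14 .$$
We examine each candidate $\beta$ in two stages. Both use forward differences of the residuals,
$$v_t^K(\beta)=(y_t-y_{t+K})-(x_t-x_{t+K})'\beta .$$

**First stage.** Let $K$ run through the powers $1,2,4,\dots$ not exceeding $n/4$, and let $\mathsf T_K=\{K+1,\dots,n-K\}$. Define
$$U_K(\beta)=\sum_{t\in\mathsf T_K}(x_t-x_{t-K})v_t^K(\beta),\qquad \Lambda_K(\beta)=6\delta^{-2}\operatorname{Per}_{\mathsf T_K}(v^K(\beta)).$$
Let $j_K$ be the least integer $j\ge0$ with $\sum_{t\in\mathsf T_K}\|x_t-x_{t-K}\|^2\le2^j$. We *discard* $\beta$ if, for some $K$,
$$\|U_K(\beta)\|^2>\delta^{-1}(j_K+2)^2\,2^{j_K}\Lambda_K(\beta). \tag{2}$$

**Second stage.** This stage is omitted if $n<3m+\ell+1$. Write $v_t=v_t^1$ and use the instruments
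$$z_t=\big((x_t-x_{t-1})',\dots,(x_{t-\ell+1}-x_{t-\ell})'\big)'\in\mathbb R^d .$$
Take a pilot sample $\mathsf A=\{\ell+1,\dots,\ell+m\}$ and a main sample $\mathsf B=\{\ell+m+1,\dots,n-m-1\}$. For $\mathsf T\in\{\mathsf A,\mathsf B\}$ define
$$S_{\mathsf T,j}(\beta)=|\mathsf T|^{-1/2}\sum_{t\in\mathsf T}z_tv_{t+j}(\beta),\qquad \hat\Omega_{\mathsf T}(\beta)=\frac1m\sum_{j=1}^mS_{\mathsf T,j}(\beta)S_{\mathsf T,j}(\beta)'. \tag{3}$$
Also put
$$\hat G=\frac1m\sum_{t\in\mathsf A}z_t(x_t-x_{t+1})',\qquad \tau(\beta)=\frac{2d\,\Lambda_1(\beta)}{\varepsilon\sqrt{m\delta}} .$$
Call $\beta$ *stable* if $\hat G$ has rank $k$, $\hat\Omega_{\mathsf A}(\beta)$ is nonsingular, $\operatorname{Per}_{\mathsf A}(z)$ and $\operatorname{Per}_{\mathsf B}(z)$ are at most $1/\varepsilon$, and
$$3\tau(\beta)+\|\hat\Omega_{\mathsf B}(\beta)-\hat\Omega_{\mathsf A}(\beta)\|\le\varepsilon\,\lambda_{\min}(\hat\Omega_{\mathsf A}(\beta)). \tag{4}$$
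For stable $\beta$, with $\hat W=\hat\Omega_{\mathsf A}(\beta)$, define
$$\hat A=\hat W^{-1}\hat G(\hat G'\hat W^{-1}\hat G)^{-1}R',\qquad T(\beta)=\sup_{\lambda\in\mathbb L}\frac{\lambda'\hat A'S_{\mathsf B,0}(\beta)}{(\lambda'\hat A'\hat W\hat A\lambda)^{1/2}} . \tag{5}$$
The *two-sided* version takes $\mathbb L=\mathbb R^q\setminus\{0\}$, so that $T^2$ is a GMM score statistic. The *one-sided* version, for $q=1$, takes $\mathbb L=\{1\}$. Let $C(a)$ be the upper $a$-quantile of the $\chi_q$ distribution in the first case and of $N(0,1)$ in the second. We also discard $\beta$ if it is stable and
$$T(\beta)>C_n:=C(\alpha-\alpha/\ell)+4\sqrt{\varepsilon d/\delta}. \tag{6}$$

The test $\varphi_n$ rejects $H_0$ if every $\beta$ with $R\beta=r$ is discarded. The associated confidence set is $\mathcal C_n=\{R\beta:\beta\text{ is not discarded}\}$. The rejection region is Borel, being semialgebraic once the integers $j_K$ are fixed.

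**Theorem 3.1.** *For every $n\ge4$, every $(\mu,\beta)$ and every law in $\mathfrak P_n$, the true $\beta$ is discarded with probability at most $\alpha$. Hence $\varphi_n$ is valid, and $\mathcal C_n$ has coverage probability at least $1-\alpha$.*

Note that $C_n$ depends neither on the regressors nor on the error process, and that it converges to the conventional critical value $C(\alpha)$.

**Remark 3.1.** Some safeguard like (4) is needed even if the errors are known to be white noise. A feedback rule can switch the regressor off as soon as the $t$-ratio is large, and the law of the iterated logarithm then defeats any fixed critical value. Condition (4) ensures that the variance accumulated in the main sample was essentially determined by the pilot sample.

### 3.2 Results on power

**Assumption 1.** The process $(x_t,u_t)_{t\in\mathbb Z}$ is stationary and Gaussian, $Eu_t=0$, and $\operatorname{Cov}(u_t,x_s)=0$ for $s\le t$. Its spectral density matrix $F$ is Hölder continuous of some positive order. The diagonal blocks $f_x$ and $f_u$ are positive definite at every frequency.

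An *instrument* is a finite linear combination $\zeta_t=\sum_{j\ge0}c_j'x_{t-j}$. Put $\sigma^2(\zeta)=(2\pi)^{-1}\int f_\zeta f_u$, where $f_\zeta$ is the spectral density of $\zeta$. Define the $k\times k$ matrix $J$ and the $q\times q$ matrix $V$ by
$$\theta'J\theta=\sup_{\zeta\neq0}\frac{\operatorname{Cov}(\zeta_0,x_0'\theta)^2}{\sigma^2(\zeta)},\qquad V=RJ^{-1}R'. \tag{7}$$
The supremum is the squared norm of a linear functional that depends linearly on $\theta$, so it is a quadratic form. It is finite and positive definite because $\sigma^2(\zeta)$ lies between constant multiples of $\operatorname{Var}(\zeta_0)$. The matrix $J^{-1}$ is the efficiency bound of Hayashi and Sims (1983) and Hansen (1985).

**Theorem 3.2.** *Let Assumption 1 hold, and let the true slopes $\beta_n$ satisfy $\sqrt n(R\beta_n-r)\to h$.*

1. *For the two-sided test, $\liminf E\varphi_n\ge\Pr\{\chi^2_q(h'V^{-1}h)>C(\alpha)^2\}$, where $\chi_q^2(\cdot)$ is a noncentral chi-square variable.*
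2. *For the one-sided test, $\liminf E\varphi_n\ge\Phi\big(hV^{-1/2}-\Phi^{-1}(1-\alpha)\big)$.*
3. *For $q=1$, the two-sided confidence set satisfies $\sqrt n\operatorname{diam}\mathcal C_n\le2\Phi^{-1}(1-\alpha/2)V^{1/2}+o_P(1)$.*

The next result shows that this cannot be improved. It is a testing counterpart of the Gaussian semiparametric bound of Hansen (1993).

**Theorem 3.3.** *In the setting of Theorem 3.2, suppose that $F$ is positive definite at every frequency. Let $\psi_n$ be any tests that have level $\alpha$ over the laws satisfying Assumption 1. Then*
$$\limsup E\psi_n\le\Phi\big((h'V^{-1}h)^{1/2}-\Phi^{-1}(1-\alpha)\big).$$

Thus the one-sided test is asymptotically uniformly most powerful against $h>0$ among all valid tests. This remains true against competitors that are valid only for stationary regressors with linear feedback.

**Example 3.1.** Least squares corresponds to restricting (7) to $\zeta_t=c_0'x_t$, so its asymptotic variance is at least $J^{-1}$. If $x_t$ is scalar white noise of unit variance, then $J^{-1}$ is the one-step prediction error variance of $u_t$, while least squares has asymptotic variance $\operatorname{Var}(u_t)$. For AR(1) errors with coefficient $0.9$, the Newey–West test asymptotically needs $1/(1-0.81)\approx5.3$ times as many observations to match the power of $\varphi_n$.

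### 3.3 Persistent regressors

Let $k=q=1$ and $R=1$.

**Assumption 2.** We have $x_0=0$ and $x_{t+1}=\rho x_t+\eta_t$, where $0\le\rho\le1$ may depend on $n$. The process $(\eta_t,u_t)$ is centered, stationary and Gaussian, and does not depend on $n$. Its spectral density is continuous and at least $\underline f I_2$ for some $\underline f>0$. Moreover, $\eta_t$ is white noise of unit variance and $\operatorname{Cov}(u_t,\eta_s)=0$ for $s<t$.

These laws belong to $\mathfrak P_n$ by Example 2.2.

**Theorem 3.4.** *Let Assumption 2 hold.*

1. *If $n(1-\rho)/(\log n)^9\to\infty$, then $\operatorname{diam}\mathcal C_n=O_P\big((\log n)^{9/2}\sqrt{(1-\rho)/n}\big)$.*
2. *If $\rho=1$, every valid invariant test rejects with probability at most $\alpha$, for every $n$ and every $\beta$.*
3. *For every $\rho$, $n$ and $\beta$, every valid invariant test accepts with probability at least*
$$\exp\Big(-\frac{\log2+n^2(1-\rho)^2/(4\underline f)}{1-\alpha}\Big).$$

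Apart from the logarithm, the rate in Part 1 is that of least squares with independent errors. Parts 1 and 3 locate the boundary of consistent valid inference at $n(1-\rho)\asymp1$, up to a power of $\log n$. We do not know the smallest possible power of $\log n$ for a test that adapts to $\rho$.

Part 2 holds even if the errors are in fact white noise independent of the regressor. It is caused by the *possibility* of feedback: a random walk equals a constant minus the sum of its future increments, and that sum is a limit of stationary forecast errors. If strict exogeneity is assumed instead, PP's test is valid for almost every path of the random walk, and its power tends to one as $|\beta|\to\infty$ (their Example 3.2 and Section 3.3). Part 2 may be viewed as an exact form of the spurious regression problem of Ferson, Sarkissian and Simin (2003).

### 3.4 Weaker exogeneity assumptions

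Let $\mathfrak Q$ be the set of laws of stationary Gaussian processes $(x_t,u_t)$ with a continuous positive definite spectral density, $Eu_t=0$ and $\operatorname{Cov}(x_t,u_t)=0$. This is the orthogonality condition under which autocorrelation robust tests are often presented.

**Theorem 3.5.** *If an invariant test has level $\alpha$ over $\mathfrak Q$, then it rejects with probability at most $\alpha$ for every $\beta$ and every law in $\mathfrak Q$.*

**Remark 3.2.** Nor can Definition 2.1 be weakened to a zero conditional mean together with Gaussian errors. Let $x_t$ and $e_t$ be independent standard white noises, let $\xi$ be an independent random sign, and put $u_t=\xi\theta x_t+e_t$. Then $u$ is Gaussian white noise and $E(u\mid x)=0$. A test of $\beta=0$ that has level $\alpha$ under this law has average power at most $\alpha$ against $y_t=\pm\theta x_t+e_t$.

## 4 Gaussian martingales with stationary weights: General theory

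We work on the probability space of Definition 2.1. Call $(w_t)_{t\in\mathsf T}$ a *forward sequence* if $w_t=\sum_{i\ge t}c_{t,i}'e_i$ with nonrandom $c_{t,i}$ and its covariance matrix $\Sigma=(\gamma(t-s))$ is Toeplitz. At the true $\beta$, each $v_t^K(\beta)=u_t-u_{t+K}$ is a forward sequence.

If the vectors $Z_t$ are $\mathcal G_t$-measurable, then
$$S=\sum_tZ_tw_t=\sum_iM_ie_i,\qquad M_i=\sum_{t\le i}Z_tc_{t,i}',$$
and $M_i$ is $\mathcal G_i$-measurable. We call
$$Q=\sum_iM_iM_i'=\sum_{t,s}\gamma(t-s)Z_tZ_s' \tag{8}$$
the *variation* of $S$. It has the same form as the conditional variance under strict exogeneity. Martingale increments are orthogonal, so
$$E\|S\|^2\le\|\Sigma\|\,E\sum_t\|Z_t\|^2 . \tag{9}$$

The first lemma relates $S$ to an exactly Gaussian vector.

**Lemma 4.1.** *Let $S=\sum_{i\ge s}M_ie_i$ with $\mathcal G_i$-measurable $M_i$ and variation $Q$. Let $D\ge0$ be a $\mathcal G_s$-measurable matrix. There are $\mathcal G_{n+1}$-measurable $S^\circ,Q^\circ$ and, on an extended space, a vector $g$ such that:*

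1. *$Q^\circ\le D$, and $(S^\circ,Q^\circ)=(S,Q)$ on the event $\{Q\le D\}$;*
2. *given $\mathcal G_{n+1}$, $g$ has law $N(S^\circ,D-Q^\circ)$;*
3. *given $\mathcal G_s$, $g$ has law $N(0,D)$.*

The second gives a confidence bound for $\|\Sigma\|$ that needs no condition on the spectral measure.

**Lemma 4.2.** *Let $(w_t)_{t\in\mathsf T}$ be centered and Gaussian with Toeplitz covariance matrix $\Sigma$. Then $\Pr\{\|\Sigma\|>6\delta^{-2}\operatorname{Per}_{\mathsf T}(w)\}\le\delta$.*

The third is the central estimate.

**Lemma 4.3.** *Let $z_t\in\mathbb R^d$ be $\mathcal G_t$-measurable for $t\in\mathsf T$. Let $v$ be a forward sequence with covariance matrix $\Sigma=(\gamma(t-s))$, defined at least on $\mathsf T+\{1,\dots,m\}$. Define $\hat\Omega_{\mathsf T}$ as in (3), and let*
$$\Omega_{\mathsf T}=|\mathsf T|^{-1}\sum_{t,s\in\mathsf T}\gamma(t-s)z_tz_s'. \tag{10}$$
*Then for every $\kappa>0$,*
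$$E\Big[\|\hat\Omega_{\mathsf T}-\Omega_{\mathsf T}\|_F^2\,\mathbf 1\{\operatorname{Per}_{\mathsf T}(z)\le\kappa\}\Big]\le\frac{d(d+1)\kappa^2\|\Sigma\|^2}{m}.$$

No bias term appears in this bound, although neither smoothness of the spectrum nor any restriction on the feedback is assumed.

## A Appendix: Proofs for Section 3

**Proof of Theorem 3.1:** All statistics are evaluated at the true $\beta$. Let $\Sigma_K$ be the covariance matrix of $(v_t^K)_{t\in\mathsf T_K}$. There are at most $\ell-1$ values of $K$.

*Step 1: The first stage.* By Lemma 4.2, $\|\Sigma_K\|\le\Lambda_K$ except with probability $\delta$.

For fixed $j\ge0$, replace $x_t-x_{t-K}$ by zero from the first $t$ at which the running sum of its squared norms exceeds $2^j$. The modified vector is $\mathcal G_t$-measurable, and $U_K$ is unchanged on $\{j_K=j\}$. By (9) and Markov's inequality,
$$\Pr\big\{j_K=j,\ \|U_K\|^2>\delta^{-1}(j+2)^22^j\|\Sigma_K\|\big\}\le\delta(j+2)^{-2}.$$
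These bounds sum to less than $\delta$. So, outside an event of probability $2(\ell-1)\delta$, (2) fails for all $K$ and $\|\Sigma_1\|\le\Lambda_1$.

*Step 2: Consequences of stability.* Apply Lemma 4.3 with $\kappa=1/\varepsilon$ and Markov's inequality. Outside a further event of probability $2\delta$, stability implies $\|\hat\Omega_{\mathsf T}-\Omega_{\mathsf T}\|\le\tau$ for $\mathsf T=\mathsf A,\mathsf B$.

Write $W=\Omega_{\mathsf A}$, $\hat W=\hat\Omega_{\mathsf A}$ and $\hat\lambda=\lambda_{\min}(\hat W)$. By (4), $\tau\le\varepsilon\hat\lambda/3$, so $\lambda_{\min}(W)\ge\hat\lambda-\tau\ge2\hat\lambda/3>0$. Also by (4),
$$\|\Omega_{\mathsf B}-W\|\le\varepsilon\hat\lambda-\tau\le\varepsilon\lambda_{\min}(W).$$
Therefore
$$(1-\varepsilon)W\le\Omega_{\mathsf B}\le(1+\varepsilon)W,\qquad(1-\varepsilon/2)W\le\hat W\le(1+\varepsilon/2)W. \tag{11}$$

*Step 3: Coupling.* Let $s=\ell+m+1$. Both $W$ and $\hat G$ are $\mathcal G_s$-measurable. We work on the $\mathcal G_s$-event where both have full column rank. The vector $S=S_{\mathsf B,0}$ involves only shocks $e_i$ with $i\ge s$, and by (8) its variation is $\Omega_{\mathsf B}$.

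Apply Lemma 4.1 with $D=(1+\varepsilon)W$. Then $\tilde g=D^{-1/2}g$ is standard normal given $\mathcal G_s$. On the event (11), $\Delta=g-S$ is, given $\mathcal G_{n+1}$, centered normal with covariance matrix $D-\Omega_{\mathsf B}\le2\varepsilon W$. By Markov's inequality, outside a further event of probability $2\delta$, (11) implies
$$\|\tilde g\|^2\le d/\delta,\qquad\|W^{-1/2}\Delta\|^2\le2\varepsilon d/\delta. \tag{12}$$

*Step 4: The estimated weights.* Write $\|a\|_W^2=a'Wa$, and fix $\lambda\in\mathbb L$. The vector $\hat a=\hat A\lambda$ minimizes $\|\cdot\|_{\hat W}$ on the affine space $\{a:\hat G'a=R'\lambda\}$. Let $a$ minimize $\|\cdot\|_W$ on the same space. The two minimum properties, (11), and Pythagoras' theorem give
$$1-\frac\varepsilon2\le\frac{\|\hat a\|_{\hat W}^2}{\|a\|_W^2}\le1+\frac\varepsilon2,\qquad\|\hat a-a\|_W^2=\|\hat a\|_W^2-\|a\|_W^2\le\frac{\varepsilon}{1-\varepsilon/2}\|a\|_W^2 .$$
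Put $b_\lambda=W^{1/2}a/\|a\|_W$ and $\hat b=W^{1/2}\hat a/\|\hat a\|_{\hat W}$. Since $\varepsilon\le1/4$, we obtain $\|\hat b\|\le\sqrt2$ and
$$\|\sqrt{1+\varepsilon}\,\hat b-b_\lambda\|\le\frac{\sqrt{(1+\varepsilon)\varepsilon}}{1-\varepsilon/2}+\Big(\sqrt{\frac{1+\varepsilon}{1-\varepsilon/2}}-1\Big)\le2\sqrt\varepsilon .$$
The ratio in (5) equals $\hat b'(\sqrt{1+\varepsilon}\,\tilde g-W^{-1/2}\Delta)$. Hence (12) gives
$$T\le\sup_{\lambda\in\mathbb L}b_\lambda'\tilde g+4\sqrt{\varepsilon d/\delta}.$$
The $b_\lambda$ are $\mathcal G_s$-measurable. They form the unit sphere of a $q$-dimensional subspace in the two-sided case, and a single unit vector in the one-sided case. So the supremum exceeds $C(\alpha-\alpha/\ell)$ with probability at most $\alpha-\alpha/\ell$.

The exceptional events have total probability at most $(2\ell+2)\delta\le\alpha/\ell$. This proves the theorem. ∎

The proofs concerning power use two standard facts. Let $w$ be a centered Gaussian vector with covariance matrix $\Xi$. For every square matrix $M$,
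$$\operatorname{Var}(w'Mw)\le2\min\{\|\Xi\|^2\|M\|_F^2,\ \|M\|^2\|\Xi\|_F^2\}. \tag{13}$$
If $w$ is indexed by an interval $\mathsf T$ of length at most $n$, then
$$E\operatorname{Per}_{\mathsf T}(w)=O(\ell\|\Xi\|). \tag{14}$$
For (14), Bernstein's inequality for trigonometric polynomials reduces the maximum, up to a constant factor, to $O(n)$ frequencies. At each of them the normalized Fourier sum is Gaussian with variance at most $\|\Xi\|$.

Below, $\beta^*$ is the true slope and $\theta=\beta^*-\beta$. The statistics depend on $(\mu,\beta^*,\beta)$ only through $\theta$. The letter $c$ denotes positive constants that may change from line to line.

**Proof of Theorem 3.2:**

*Step 1: The first stage localizes $\beta$.* As $K\to\infty$, $\operatorname{Cov}(x_t-x_{t-K},x_t-x_{t+K})\to\operatorname{Var}(x_t)$. Fix a power of two $K$ for which this matrix is nonsingular. By (9) and (13), with probability tending to one and for all $\beta$ simultaneously,
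$$\|U_K(\beta)\|\ge cn\|\theta\|-O_P(\sqrt n).$$
By (14), $\Lambda_K(\beta)\le O_P(\ell^5)(1+\|\theta\|^2)$. Also $2^{j_K}=O_P(n)$. The right side of (2) is therefore at most $O_P(n\ell^9)(1+\|\theta\|^2)$.

So, with probability tending to one, every $\beta$ with $\|\theta\|>\ell^5/\sqrt n$ is discarded. Call the other values of $\beta$ *near*. All estimates below are uniform over near $\beta$. We write $\tilde O(a_n)$ for a term that is $O_P(n^ca_n)$ for every $c>0$. Note that $d$, $1/\delta$ and $1/\varepsilon$ are $\tilde O(1)$.

*Step 2: Population quantities.* Let $\gamma$ be the autocovariance function of $u_t-u_{t+1}$, and put
$$G(j)=Ez_t(x_{t+j}-x_{t+j+1})',\qquad G=G(0),\qquad\Omega=\sum_{j\in\mathbb Z}\gamma(j)Ez_jz_0'.$$
Let $a\in\mathbb R^d$ have blocks $a_0,\dots,a_{\ell-1}$. The instrument $\zeta_t=a'(z_t-z_{t-1})$ is obtained from $x$ by the filter $(1-L)^2\sum_ja_jL^j$, where $L$ is the lag operator. By stationarity,
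$$a'\Omega a=\sigma^2(\zeta),\qquad a'G\theta=\operatorname{Cov}(\zeta_0,x_0'\theta).$$

Now $\sigma^2(\zeta)$ lies between constant multiples of the sum of squared filter coefficients, and $a$ is recovered from these coefficients by two partial summations. Hence $\|\Omega\|=O(1)$ and $\lambda_{\min}(\Omega)\ge c\ell^{-4}$.

Furthermore, $\theta'G'\Omega^{-1}G\theta$ is the supremum (7) restricted to such filters. As $\ell\to\infty$ these filters become dense. Indeed, $(1-(L+\dots+L^p)/p)^2$ is divisible by $(1-L)^2$, is bounded on the unit circle, and tends to one almost everywhere there as $p\to\infty$. Thus
$$J_n:=G'\Omega^{-1}G\to J .$$
In particular, $\|G\|=O(1)$ and the smallest singular value of $G$ is at least $c\ell^{-2}$.

*Step 3: Sample quantities.* Let $\mathsf T\in\{\mathsf A,\mathsf B\}$, so that $|\mathsf T|\ge m$. By (14), $\operatorname{Per}_{\mathsf T}(z)=O_P(d\ell)=o_P(1/\varepsilon)$ and $\tau(\beta)=\tilde O(n^{-1/4})$. By Lemma 4.3, $\hat\Omega_{\mathsf T}(\beta^*)-\Omega_{\mathsf T}=\tilde O(n^{-1/4})$. By (13), $\Omega_{\mathsf T}-E\Omega_{\mathsf T}=\tilde O(n^{-1/4})$.

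The matrix $E\Omega_{\mathsf T}$ is obtained from $\Omega$ by replacing $\gamma(j)$ with $(1-|j|/|\mathsf T|)_+\gamma(j)$. This replaces the spectral density of $u_t-u_{t+1}$ by its Fejér mean. Hölder continuity and Parseval's identity give $E\Omega_{\mathsf T}-\Omega=O(n^{-c})$.

Next, let $G_{\mathsf T}(j)=|\mathsf T|^{-1}\sum_{t\in\mathsf T}z_t(x_{t+j}-x_{t+j+1})'$. Then $\hat G=G_{\mathsf A}(0)$ and
$$S_{\mathsf T,j}(\beta)=S_{\mathsf T,j}(\beta^*)+|\mathsf T|^{1/2}G_{\mathsf T}(j)\theta. \tag{15}$$
By (13), $E\|G_{\mathsf T}(j)-G(j)\|_F^2=O(d/m)$ uniformly in $j$. By Parseval's identity, $\sum_j\|G(j)\|_F^2=O(d)$. Hence
$$\frac1m\sum_{j=1}^m|\mathsf T|\,\|G_{\mathsf T}(j)\theta\|^2\le n\|\theta\|^2O_P(d/m)=\tilde O(n^{-1/2}).$$
The Cauchy–Schwarz inequality then gives $\hat\Omega_{\mathsf T}(\beta)-\hat\Omega_{\mathsf T}(\beta^*)=\tilde O(n^{-1/4})$. Altogether,
$$\hat\Omega_{\mathsf T}(\beta)-\Omega=O_P(n^{-c}),\qquad G_{\mathsf T}(0)-G=\tilde O(n^{-1/4}).$$

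*Step 4: Conclusion.* By Steps 2 and 3, all near $\beta$ are stable with probability tending to one. With $A=\Omega^{-1}GJ_n^{-1}R'$ we also have $\|A\|=\tilde O(1)$, $\hat A-A=O_P(n^{-c})$ and $\hat A'\hat W\hat A=V+o_P(1)$.

Put $\xi_n=A'S_{\mathsf B,0}(\beta^*)$. By (9), $\|S_{\mathsf B,0}(\beta^*)\|=\tilde O(1)$. The exact identity $\hat A'\hat G=R$ and (15) give
$$\hat A'S_{\mathsf B,0}(\beta)=\hat A'S_{\mathsf B,0}(\beta^*)+|\mathsf B|^{1/2}R\theta+|\mathsf B|^{1/2}\hat A'(G_{\mathsf B}(0)-\hat G)\theta=\xi_n+|\mathsf B|^{1/2}R\theta+o_P(1).$$

The variation of $\xi_n$ is $A'\Omega_{\mathsf B}A$, which converges to $V$ in probability. Apply Lemma 4.1 with $D=(1+\kappa)V$, and let first $n\to\infty$ and then $\kappa\downarrow0$. This shows that $\xi_n$ converges in law to $N(0,V)$.

Every $\beta$ with $R\beta=r$ has $|\mathsf B|^{1/2}R\theta=|\mathsf B|^{1/2}(R\beta_n-r)\to h$. Since $C_n\to C(\alpha)$, Parts 1 and 2 follow. For Part 3, with probability tending to one, every $\beta$ that is not discarded is near and satisfies $\big|\xi_n+|\mathsf B|^{1/2}R\theta\big|\le C(\alpha)V^{1/2}+o_P(1)$. ∎

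**Proof of Theorem 3.3:** Put $\theta_n=J^{-1}R'V^{-1}\sqrt n(R\beta_n-r)$. Its limit $\theta$ satisfies $\theta'J\theta=h'V^{-1}h$, and $\beta_n^0=\beta_n-\theta_n/\sqrt n$ satisfies $H_0$.

After a change of intercept, the data follow (1) with slope $\beta_n^0$ and error $u_t+(x_t-Ex_t)'\theta_n/\sqrt n$. The regressors and this error have joint spectral density $F+n^{-1/2}\dot F+o(n^{-1/2})$, uniformly in frequency. Here $\dot F$ is continuous, with off-diagonal block $\dot F_{xu}=f_x\theta$. We construct a null law as close as possible to this one.

Consider the real Hilbert space of square integrable Hermitian matrix functions with $H(-\omega)=\overline{H(\omega)}$, with norm
$$\|H\|_*^2=\frac1{4\pi}\int\operatorname{tr}\{(F^{-1}H)^2\}.$$
For an instrument $\zeta$, let $c(\omega)=\sum_jc_je^{\iota j\omega}$ and let $c^*$ be its conjugate transpose. Define
$$\mathcal L_\zeta(H)=\frac1{2\pi}\int c^*H_{xu}=\frac1{2\pi}\int\operatorname{tr}(YH),\qquad Y=\frac12\begin{pmatrix}0&c\\c^*&0\end{pmatrix}.$$
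This is the covariance of $\zeta_0$ and $u_0$ computed from $H$. The functional is represented by $2FYF$, so its squared norm is
$$\frac1\pi\int\operatorname{tr}\{(YF)^2\}=\frac1{2\pi}\int\big\{f_\zeta f_u+\operatorname{Re}(c^*F_{xu})^2\big\}=\sigma^2(\zeta).$$
The last equality holds because $(2\pi)^{-1}\int(c^*F_{xu})^2=\sum_j\operatorname{Cov}(\zeta_j,u_0)\operatorname{Cov}(\zeta_{-j},u_0)$, and in each product one factor is zero.

Let $\mathcal N$ be the common kernel of all $\mathcal L_\zeta$. Since $\mathcal L_\zeta(\dot F)=\operatorname{Cov}(\zeta_0,x_0'\theta)$, Hilbert space duality and (7) show that the squared distance from $\dot F$ to $\mathcal N$ is $\theta'J\theta$. The space $\mathcal N$ is defined by the vanishing of certain Fourier coefficients, so its trigonometric polynomials are dense in it.

Fix such a polynomial $H\in\mathcal N$. For large $n$, the spectral density $F+n^{-1/2}H$ satisfies Assumption 1. Together with $\beta_n^0$ and the same means as under the alternative, it defines a null law.

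Let $\Xi_0$ and $\Xi_1$ be the covariance matrices of $(x_t,y_t-x_t'\beta_n^0)_{t\le n}$ under this null law and under the alternative. Let $\nu_i$ be the eigenvalues of $\Xi_0^{-1}(\Xi_1-\Xi_0)$. Then $\max|\nu_i|=O(n^{-1/2})$.

We use the following form of Szegő's theorem (Gutiérrez-Gutiérrez and Crespo, 2012). Take a product of block Toeplitz matrices with continuous symbols and of inverses of such matrices with positive definite symbols. Then $n^{-1}$ times its trace converges to $(2\pi)^{-1}$ times the integrated trace of the corresponding product of symbols. It yields
$$\tfrac12\sum_i\nu_i^2\to s^2:=\|\dot F-H\|_*^2 .$$
Under the null law the log-likelihood ratio is $\frac12\sum_i\{g_i^2\nu_i/(1+\nu_i)-\log(1+\nu_i)\}$ with independent standard normal $g_i$. It is thus asymptotically $N(-s^2/2,s^2)$, and likewise $N(s^2/2,s^2)$ under the alternative. The Neyman–Pearson lemma gives $\limsup E\psi_n\le\Phi(s-\Phi^{-1}(1-\alpha))$. Now take the infimum over $H$. ∎

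**Proof of Theorem 3.4:**

*Part 1.* Let $K$ be the power of two with $1/(1-\rho)\le K<2/(1-\rho)$. Then $K\ell^9=o(n)$ and $\rho^K\le e^{-1}$. The covariance matrix $\Xi$ of $(x_1,\dots,x_n)$ satisfies $\|\Xi\|\le K^2$ and $\operatorname{tr}\Xi\le nK$, so $\|\Xi\|_F^2\le nK^3$.

Since $\operatorname{Var}(x_t)$ is nondecreasing in $t$, we have for $t>K$
$$E(x_t-x_{t-K})(x_t-x_{t+K})\ge(1-\rho^K)^2\operatorname{Var}(x_t)\ge(1-\rho^K)^2\frac{1-\rho^{2K}}{1-\rho^2}\ge cK .$$
By (13), the sum of these products over $\mathsf T_K$ has variance $O(nK^3)=o(n^2K^2)$. Together with (9) this gives, with probability tending to one and for all $\beta$,
$$|U_K(\beta)|\ge cnK|\theta|-O_P(\sqrt{nK}).$$
Also $2^{j_K}=O_P(nK)$, and $\Lambda_K(\beta)\le O_P(\ell^5)(1+\theta^2K^2)$ by (14). So a $\beta$ that survives (2) satisfies
$$cnK|\theta|\le O_P(\ell^{9/2}\sqrt{nK})(1+|\theta|K).$$
Because $\ell^{9/2}\sqrt{nK}\,K=o(nK)$, it follows that $|\theta|=O_P(\ell^{9/2}/\sqrt{nK})$, uniformly over such $\beta$.

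*Part 2.* An invariant test is a function of $x_1,\dots,x_n$ and the differences $y_t-y_{t+1}$. Put $\theta=\beta^*-r$, and for $0<\varrho<1$ define
$$\tilde u_t=u_t-\theta\sum_{j\ge0}\varrho^j\eta_{t+j},\qquad\tilde y_t=rx_t+\tilde u_t .$$
The process $\tilde u$ is stationary and jointly Gaussian with $x$, and $\operatorname{Cov}(\tilde u_t,x_s)=0$ for $s\le t$. By Example 2.2, $(x,\tilde y)$ has a null law, so the test rejects it with probability at most $\alpha$. Since $x_{t+1}-x_t=\eta_t$,
$$\tilde y_t-\tilde y_{t+1}=(y_t-y_{t+1})+\theta(1-\varrho)\sum_{j\ge0}\varrho^j\eta_{t+1+j}.$$
The last term has variance $\theta^2(1-\varrho)/(1+\varrho)$, which tends to zero as $\varrho\uparrow1$. The Gaussian law of the regressors and the differences of $y$ is nonsingular. Hence the corresponding laws for $\tilde y$ converge to it in total variation, and the bound $\alpha$ passes to the limit.

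*Part 3.* Let $P_\rho$ be the law of $(x,u)$. Let $p$ be the density and $\Xi\ge\underline fI$ the covariance matrix of $w=(\eta_0,\dots,\eta_{n-1},u_1,\dots,u_n)'$. Then $P_\rho$ has density $p(x_1-\rho x_0,\dots,x_n-\rho x_{n-1},u)$.

Under $P_1$ the argument of this density is $w+Mw$, where $Mw=(1-\rho)(x_0,\dots,x_{n-1},0,\dots,0)'$ and $M$ has zero diagonal. The Kullback–Leibler divergence is therefore
$$\mathrm{KL}(P_1\|P_\rho)=\operatorname{tr}M+\tfrac12E(Mw)'\Xi^{-1}Mw\le\frac{n^2(1-\rho)^2}{4\underline f}.$$
Let $\pi_\rho$ be the rejection probability for the given $(\mu,\beta^*)$. By Part 2, $\pi_1\le\alpha$. The data processing inequality gives
$$\mathrm{KL}(P_1\|P_\rho)\ge(1-\alpha)\log\frac1{1-\pi_\rho}-\log2 .$$
Combining the two displays proves the claim. ∎

**Proof of Theorem 3.5:** Fix a law in $\mathfrak Q$, a slope $\beta^*$, and some $\beta^0$ with $R\beta^0=r$. Put $\theta=\beta^*-\beta^0$ and $\Gamma=\operatorname{Var}(x_t)$. Independently of everything else, let $w_t$ consist of $k$ independent centered stationary Gaussian AR(1) processes with root $\varrho$ and unit variance. For $\kappa>0$ define
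$$\tilde x_t=x_t+\kappa w_t,\qquad\tilde u_t=u_t+(x_t-Ex_t)'\theta-\kappa^{-1}w_t'\Gamma\theta,\qquad\tilde y_t=\tilde x_t'\beta^0+\tilde u_t .$$
Then $\operatorname{Cov}(\tilde x_t,\tilde u_t)=\Gamma\theta-\Gamma\theta=0$, and the law of $(\tilde x,\tilde u)$ is in $\mathfrak Q$. So $(\tilde x,\tilde y)$ is rejected with probability at most $\alpha$. Moreover,
$$\tilde y_t-\tilde y_{t+1}=(y_t-y_{t+1})+(w_t-w_{t+1})'(\kappa\beta^0-\kappa^{-1}\Gamma\theta).$$
Let first $\varrho\uparrow1$ and then $\kappa\downarrow0$. Convergence in total variation follows as in Part 2 of the preceding proof. ∎

## B Appendix: Proofs for Section 4

**Proof of Lemma 4.1:** Put $M_i^\circ=M_i\mathbf 1\{\sum_{j\le i}M_jM_j'\le D\}$, which is $\mathcal G_i$-measurable. Let $S^\circ=\sum_iM_i^\circ e_i$ and $Q^\circ=\sum_iM_i^\circ M_i^{\circ\prime}$. The partial sums of $M_jM_j'$ increase, so Part 1 holds.

Let $g=S^\circ+(D-Q^\circ)^{1/2}\xi$, with $\xi$ standard normal and independent of $\mathcal G_{n+1}$. This gives Part 2. For a fixed vector $a$,
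$$E\big[e^{\iota a'g}\mid\mathcal G_{n+1}\big]=e^{-a'Da/2}\prod_{i\ge s}\exp\big(\iota a'M_i^\circ e_i+\tfrac12\|M_i^{\circ\prime}a\|^2\big).$$
The $i$-th factor has conditional mean one given $\mathcal G_i$. All partial products are bounded in modulus by the $\mathcal G_s$-measurable variable $e^{a'Da/2}$. Successive conditioning gives $E[e^{\iota a'g}\mid\mathcal G_s]=e^{-a'Da/2}$, which is Part 3. ∎

**Proof of Lemma 4.2:** Let $N=|\mathsf T|$ and $p=\lfloor N/2\rfloor$. For $0\le j\le N$ put
$$f_j(\omega)=\sum_{|h|<j}(j-|h|)\gamma(h)e^{\iota h\omega}.$$
This is the expected squared modulus of the Fourier sum of $j$ consecutive $w_t$, so $f_j\ge0$. Let $B=N^{-1}\max_\omega f_N(\omega)$.

The trigonometric polynomial $(f_N-f_p)/(N-p)$ is at most $2B$, and its Fourier coefficients equal $\gamma(h)$ for $|h|\le p$. Every diagonal block of $\Sigma$ of order at most $p+1$ therefore has norm at most $2B$. The matrix $\Sigma$ is nonnegative definite and can be partitioned into two such diagonal blocks, so $\|\Sigma\|\le4B$.

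At a frequency where $f_N$ is maximal, the real or the imaginary part of $N^{-1/2}\sum_tw_te^{\iota t\omega}$ is centered normal with variance at least $B/2\ge\|\Sigma\|/8$. Its square is at most $\operatorname{Per}_{\mathsf T}(w)$. The probability in question is thus at most
$$\Pr\{\chi_1^2<4\delta^2/3\}\le\sqrt{8/(3\pi)}\,\delta<\delta. \qquad ∎$$

**Proof of Lemma 4.3:** Set $z_t=0$ outside $\mathsf T$, and stack the shifted moments:
$$S=(S_{\mathsf T,1}',\dots,S_{\mathsf T,m}')'=\sum_tZ_tv_t,\qquad Z_t=|\mathsf T|^{-1/2}(z_{t-1}',\dots,z_{t-m}')'.$$
The vector $Z_t$ is $\mathcal G_t$-measurable. Let $Q$ be the variation of $S$. By (8) and the Toeplitz structure of $\Sigma$, each $d\times d$ diagonal block of $Q$ equals $\Omega_{\mathsf T}$.

For $a=(a_1',\dots,a_m')'$, Parseval's identity gives
$$a'Qa\le\|\Sigma\|\sum_t(a'Z_t)^2=\frac{\|\Sigma\|}{2\pi|\mathsf T|}\int\Big|\Big(\sum_ja_je^{\iota j\omega}\Big)'\sum_tz_te^{\iota t\omega}\Big|^2d\omega\le\|\Sigma\|\operatorname{Per}_{\mathsf T}(z)\,\|a\|^2 .$$
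Thus $Q\le bI$ on $\{\operatorname{Per}_{\mathsf T}(z)\le\kappa\}$, where $b=\kappa\|\Sigma\|$.

Apply Lemma 4.1 with $s=1$ and $D=bI$. The blocks $g_1,\dots,g_m$ of $g$ are independent $N(0,bI_d)$, and
$$E\Big[\sum_{j=1}^m(g_jg_j'-bI_d)\ \Big|\ \mathcal G_{n+1}\Big]=\sum_{j=1}^m\big(S_j^\circ S_j^{\circ\prime}-Q_{jj}^\circ\big).$$
On $\{\operatorname{Per}_{\mathsf T}(z)\le\kappa\}$ the right side equals $m(\hat\Omega_{\mathsf T}-\Omega_{\mathsf T})$. By Jensen's inequality, its expected squared Frobenius norm is at most
$$E\Big\|\sum_{j=1}^m(g_jg_j'-bI_d)\Big\|_F^2=mb^2d(d+1).$$
Dividing by $m^2$ completes the proof. ∎
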